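# Peaceman–Rachford time domain decomposition: a short proof, a counterexample, and the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas, Jacob, Schaller and Schmitz state a three-part convergence theorem for a time domain decomposition of linear-quadratic control problems governed by $C_0$-groups. The theorem cannot be proved as stated: an explicit orbit of period four refutes part (iii) and one clause of part (i). We give a short proof of all the remaining assertions, valid for every $C_0$-semigroup. One further estimate shows that, after an arbitrarily small relaxation of the iteration, all three parts hold with a geometric rate. We also characterise when they hold without relaxation.

## 1. Setting and the known result

Let $X,U,Y$ be real or complex Hilbert spaces, and let $A$ generate a $C_0$-semigroup $\mathcal T$ on $X$. Let $B\in\mathcal L(U,X)$, $C\in\mathcal L(X,Y)$, $x_0\in X$ and $y_{\rm ref}\in L^2(0,T;Y)$. The problem is
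$$\min_u\int_0^T\|Cx-y_{\rm ref}\|^2+\|u\|^2\,dt,\qquad \dot x=Ax+Bu,\quad x(0)=x_0 .$$
A weight on $\|u\|^2$ can be absorbed in the norm of $U$. As is classical [8], the optimal control is $u_\star=B^*\lambda_\star$, where $(x_\star,\lambda_\star)$ is the unique mild solution of
$$\dot x=Ax+BB^*\lambda,\quad \dot\lambda=-A^*\lambda+C^*(Cx-y_{\rm ref}),\quad x(0)=x_0,\quad\lambda(T)=0.\tag{1}$$

### The splitting of [1]

Fix $0=t_0<\dots<t_K=T$ with $K\ge2$, and put
$$H=L^2(0,T;X)\times X^K,\qquad Z=H\times H\times X^{K-1}\times X^{K-1}.$$
For functions $x,\lambda$ that are continuous apart from jumps at the $t_k$, define elements of $H$ by
$$\hat x=\big(x,(x(t_k^-))_{k=1}^K\big),\qquad \check\lambda=\big(\lambda,(\lambda(t_{k-1}^+))_{k=1}^K\big).$$
We write $\dot x-Ax=f$ and $-\dot\lambda-A^*\lambda=h$ if $f,h\in L^2$ and, on each $(t_{k-1},t_k)$,
$$\begin{aligned}
x(t)&=\mathcal T(t-t_{k-1})\,x(t_{k-1}^+)+\int_{t_{k-1}}^t\mathcal T(t-s)f(s)\,ds,\\
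\lambda(t)&=\mathcal T(t_k-t)^*\lambda(t_k^-)+\int_t^{t_k}\mathcal T(s-t)^*h(s)\,ds .
\end{aligned}\tag{2}$$
The function $x$ determines $f$, because $x(t)=x(t_{k-1}^+)+A\int_{t_{k-1}}^t x+\int_{t_{k-1}}^t f$. Likewise $\lambda$ determines $h$.

Let $\mathcal D\subset Z$ consist of all $e=(\hat x,\check\lambda,p,q)$ with $x,\lambda$ of the form (2). With the convention $p_0=q_K=0$, set
$$Me=\begin{pmatrix}
\big(\dot\lambda+A^*\lambda-C^*Cx,\ (q_k-\lambda(t_k^-))_{k=1}^K\big)\\[2pt]
\big(\dot x-Ax-BB^*\lambda,\ (x(t_{k-1}^+)-p_{k-1})_{k=1}^K\big)\\[2pt]
(\lambda(t_k^+))_{k=1}^{K-1}\\[2pt]
(-x(t_k^-))_{k=1}^{K-1}
\end{pmatrix},\qquad
Ne=\begin{pmatrix}0\\0\\-q\\p\end{pmatrix}.$$
The operator $N$ is bounded and skew-adjoint on $Z$. Let
$$g=\big((-C^*y_{\rm ref},0),\,(0,(x_0,0,\dots,0)),\,0,\,0\big).$$
The equation $(M+N)z=g$ says that $p_k=x(t_k^\pm)$, $q_k=\lambda(t_k^\pm)$, and (1) holds. Call its solution $z_\star$.

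For $\mu>0$ let $Q=(\mu+N)(\mu-N)^{-1}$, which is unitary. The Peaceman–Rachford iteration is
$$z^{n+1}=F(z^n),\qquad F(z)=(\mu-M)^{-1}\big[Q(\mu+M)z-(Q+I)g\big].\tag{3}$$
We denote the function components of $z^n$ by $x^n,\lambda^n$.

In the notation of [1], $p_k=v_{k+1,x}$ and $q_k=v_{k,\lambda}$. We omit the two unused coordinates $v_{1,x}$ and $v_{K,\lambda}$. The iteration leaves them fixed, so they only add a constant to $\|z^n-z_\star\|^2$.

Our $M$ is the closure $\overline M$ of [1]. Indeed, the domain used there lies in $\mathcal D$ and contains all solutions (2) with $C^1$ sources and data in $D(A)$ and $D(A^*)$, respectively, and these form a core. We therefore treat the weak and mild solutions of [1] together.

### The statement in [1]

Call $z^0\in\mathcal D$ *admissible* if $x^0(0)=x_0$ and $\lambda^0(T)=0$. Theorem 11 of [1] asserts the following when $A$ generates a group and $z^0$ is admissible.

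- **(i-a)** $\|z^n-z_\star\|$ is bounded by a nonincreasing sequence.
- **(i-b)** $\|z^n-z_\star\|$ converges.
- **(ii)** $Cx^n\to Cx_\star$ and $u^n:=B^*\lambda^n\to u_\star$ in $L^2$. Hence the costs converge to the optimal cost.
- **(iii)** $x^n\to x_\star$ and $\lambda^n\to\lambda_\star$ uniformly on $[0,T]$.

To my knowledge, no other proof or correction has appeared.

## 2. Results

For $e=(\hat x,\check\lambda,p,q)\in\mathcal D$, put
$$|e|=\|(\mu-M)e\|,\qquad \|e\|_\infty=\sup_t\|x(t)\|+\sup_t\|\lambda(t)\|.$$
Positive constants $c,\gamma$, and those implied by $\asymp$, depend only on $A,B,C,\mu$ and the partition.

**Theorem A.** *Let $A$ generate any $C_0$-semigroup, and let $z^0\in\mathcal D$ be arbitrary.*

1. *The iteration (3) is well defined and satisfies (i-a) and (ii).*
2. *For $0<\theta<1$, the relaxed iteration $z^{n+1}=(1-\theta)z^n+\theta F(z^n)$ satisfies all of (i)–(iii). More precisely,*
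$$\|z^n-z_\star\|+\|z^n-z_\star\|_\infty\le c\,\big(1-\gamma^2\theta(1-\theta)\big)^{n/2}\,|z^0-z_\star|.$$
3. *The means $\bar z^n=\frac1n\sum_{j<n}z^j$ of the unrelaxed iterates satisfy*
$$\|\bar z^n-z_\star\|+\|\bar z^n-z_\star\|_\infty\le c\,|z^0-z_\star|/n.$$

The case $\theta=\frac12$ is the Douglas–Rachford method, for which [1, Remark 2] expects only weak convergence.

**Theorem B.** *Under the hypotheses of [1], both (i-b) and (iii) can fail for the iteration (3).*

**Theorem C.** *Consider (3) for any $C_0$-semigroup.*

1. *For a given $z^0\in\mathcal D$, (iii) is equivalent to each of*
$$\|z^{n+1}-z^n\|\to0,\qquad \|z^n-z_\star\|\to0,\qquad |z^n-z_\star|\to0.$$
*In particular, (iii) implies (i-b).*
2. *If $B^*$ and $C$ are bounded below, then (i)–(iii) hold for every $z^0\in\mathcal D$.*
3. *Let $A^*=-A$. Then (i)–(iii) hold for every admissible $z^0$ if and only if*
$$C\mathcal T(t)\xi=0\ \text{ and }\ B^*\mathcal T(t)\xi=0\ \text{ for all }t\in[0,T]\quad\Longrightarrow\quad \xi=0.\tag{4}$$

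**What is simpler.** In [1], the properties of $\overline M$ are obtained from a density lemma, a two-point boundary value problem, a Schur complement that needs the group property, and an analysis of the closure. Lemma 1 replaces all of this by one application of Fubini's theorem. The key observation is that the traces paired with $p$ and $q$ are coordinates of $Z$, so the interface terms are a *bounded* perturbation. No result of [1] is used.

**Credit.** The energy argument (7) goes back to Lions and Mercier [2] and is also used in [1]. The structure "skew-adjoint plus dissipative" appears in [3, 4] for undecomposed optimality systems of ODEs. Passing from an error bound to linear convergence of a relaxed iteration is standard [5]; the new point is that the bound always holds here. An earlier, different time domain decomposition for wave equations is due to Lagnese and Leugering [6].

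## 3. Proof of Theorem A

Define the bounded operator $\Gamma:Z\to L^2(0,T;Y\times U)$ by $\Gamma e=(Cx,B^*\lambda)$.

**Lemma 1.** *We have $M=J-\Gamma^*\Gamma$ with $J$ skew-adjoint. The operator $\mu-M:\mathcal D\to Z$ is bijective, and*
$$\mu\|e\|\le|e|,\qquad\|e\|_\infty\le c|e|.\tag{5}$$

*Proof.* The formulas (2) define bounded injective operators on $H$:
$$S:\big(f,(x(t_{k-1}^+))_k\big)\mapsto\hat x,\qquad S':\big(h,(\lambda(t_k^-))_k\big)\mapsto\check\lambda .$$
Inserting (2) and using Fubini's theorem gives
$$\int_{t_{k-1}}^{t_k}\langle x,h\rangle+\langle x(t_k^-),\lambda(t_k^-)\rangle=\int_{t_{k-1}}^{t_k}\langle f,\lambda\rangle+\langle x(t_{k-1}^+),\lambda(t_{k-1}^+)\rangle .$$
Thus $S'=S^*$. Hence $L=S^{-1}$ is closed and densely defined, with $L^*=(S')^{-1}$. It follows that $e\mapsto(-L^*\check\lambda,L\hat x,0,0)$ is skew-adjoint with domain $\mathcal D$.

The operator $J=M+\Gamma^*\Gamma$ differs from this one by
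$$e\mapsto\big((0,(q_k)_k),\ (0,(-p_{k-1})_k),\ (\lambda(t_k^+))_k,\ (-x(t_k^-))_k\big).$$
This map only exchanges pairs of coordinates of $Z$, with one sign change in each pair. It is bounded and skew-adjoint, so $J$ is skew-adjoint.

The closed operator $\mu-M$ and its adjoint $\mu+J+\Gamma^*\Gamma$ are therefore both bounded below by $\mu$. So $\mu-M$ is bijective and $\mu\|e\|\le|e|$. Finally, (2) gives
$$\|e\|_\infty\le c(\|L\hat x\|+\|L^*\check\lambda\|)\le c(\|Me\|+\|e\|)\le c|e|.\qquad\square$$

**Proof of part 1.** By Lemma 1, $F$ is well defined and $(\mathcal D,|\cdot|)$ is a Hilbert space. Since $F(z_\star)=z_\star$, the errors $e^n=z^n-z_\star$ satisfy $e^{n+1}=Ve^n$, where $V:\mathcal D\to\mathcal D$ is given by
$$(\mu-N)(\mu-M)V=(\mu+N)(\mu+M).\tag{6}$$
As $Q$ is unitary and $\operatorname{Re}\langle Me,e\rangle=-\|\Gamma e\|^2$,
$$|Ve|^2=\|(\mu+M)e\|^2=|e|^2-4\mu\|\Gamma e\|^2.\tag{7}$$
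So $|e^n|/\mu$ is a nonincreasing bound for $\|e^n\|$, and $4\mu\sum_n\|\Gamma e^n\|^2\le|e^0|^2$. This proves (i-a) and (ii). $\square$

**Lemma 2.** *There is $\gamma>0$ such that $|Ve-e|\ge\gamma|e|$ for all $e\in\mathcal D$.*

*Proof.* The entries of $(J+N)e$ include
$$\dot x-Ax,\qquad x(0),\qquad p_k-x(t_k^-),\qquad x(t_k^+)-p_k .$$
Applying (2) on the subintervals from left to right bounds $\hat x$ and $p$ by $c\|(J+N)e\|$. The remaining entries are
$$\dot\lambda+A^*\lambda,\qquad -\lambda(T),\qquad \lambda(t_k^+)-q_k,\qquad q_k-\lambda(t_k^-),$$
and they bound $\check\lambda$ and $q$ from right to left.

Put $r=(M+N)e$. Then $\|\Gamma e\|^2=-\operatorname{Re}\langle r,e\rangle$, so
$$\|e\|\le c\|(J+N)e\|=c\|r+\Gamma^*\Gamma e\|\le c\|r\|+c\|r\|^{1/2}\|e\|^{1/2}.$$
Hence $\|e\|\le c\|r\|$, and $|e|=\|(\mu+N)e-r\|\le c\|r\|$. By (6), $2\mu r=(\mu-N)(\mu-M)(Ve-e)$, so $\|r\|\le c|Ve-e|$. $\square$

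**Proof of parts 2 and 3.** By (7) and Lemma 2,
$$\begin{aligned}|(1-\theta)e+\theta Ve|^2&=(1-\theta)|e|^2+\theta|Ve|^2-\theta(1-\theta)|Ve-e|^2\\&\le\big(1-\gamma^2\theta(1-\theta)\big)|e|^2 .\end{aligned}$$
For the means, the sum telescopes:
$$\gamma|\bar z^n-z_\star|\le|(V-I)(\bar z^n-z_\star)|=\tfrac1n|V^ne^0-e^0|\le\tfrac2n|e^0|.$$
Both claims now follow from (5). $\square$

## 4. Proof of Theorem B

### A stability bound

We first show that admissibility of $z^0$ has no effect on stability. We have
$$NMe=\big(0,0,(x(t_k^-))_k,(\lambda(t_k^+))_k\big).$$
So $NM$ extends to a bounded operator on $Z$ with square zero, and $E=I+\mu^{-2}NM$ is boundedly invertible. By (6), $(\mu-N)(\mu-M)(V+I)=2\mu^2E$. Therefore
$$|(V+I)e|\asymp\|e\|,\qquad\text{and hence, by (7),}\qquad \sup_n\|V^ne\|\le c\|e\|.\tag{8}$$

The values $x(0)$ and $\lambda(T)$ are not coordinates of $Z$. Multiply the components $x,\lambda$ of an initial error by $\min(1,t/\varepsilon)$ and $\min(1,(T-t)/\varepsilon)$, respectively. This preserves $\mathcal D$, makes the initial guess admissible, and changes it by $o(1)$ in $Z$ as $\varepsilon\to0$. Thus (8) gives:

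$(*)$ *Every orbit of (3) can be approximated in $Z$, uniformly in $n$, by orbits with admissible initial guesses.*

### An orbit of period four

Take $X=U=Y=\mathbb R$, $A=B=C=0$, $x_0=0$ and $y_{\rm ref}=0$. Then $A$ generates a group, $z_\star=0$, and $\mathcal D$ is exactly the domain used in [1]. Let
$$\mu=1,\qquad K=2,\qquad t_1=\pi/4,\qquad T=t_1+\pi-\arctan(1/3).$$
With $\tau=t-t_1$, define
$$(\phi,\psi)=\begin{cases}(\cos\tau,\ -\sin\tau),&t<t_1,\\ (-2\cos\tau-\sin\tau,\ \ 2\sin\tau-\cos\tau),&t>t_1.\end{cases}$$
On both subintervals $\dot\phi=\psi$ and $\dot\psi=-\phi$. Moreover,
$$\phi(0)=\psi(0),\quad \phi(T)=\psi(T),\quad (\phi,\psi)(t_1^-)=(1,0),\quad(\phi,\psi)(t_1^+)=(-2,-1).$$

Put $a=(0,\check\psi,0,-1)$ and $b=(\hat\phi,0,-1,0)$. Substitution gives
$$Mb=a,\qquad Ma=(-\hat\phi,0,-1,0).$$
For $\mu=1$, the operator $Q$ fixes the first two components and maps $(p,q)$ to $(-q,p)$. Hence
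$$\begin{aligned}Q(1+M)b&=(\hat\phi,\check\psi,1,-1)=(1-M)a,\\ Q(1+M)a&=(-\hat\phi,\check\psi,1,-1)=(1-M)(-b).\end{aligned}$$
The orbit of $b$ is therefore $b,a,-b,-a,b,\dots$. Since $M$ is skew-adjoint here,
$$\|a\|^2=\langle Mb,a\rangle=-\langle b,Ma\rangle=\|\hat\phi\|^2-1=\|b\|^2-2 .$$

Along this orbit, $\|z^n-z_\star\|$ alternates between two different values, and neither $x^n$ nor $\lambda^n$ converges in $L^2$. By $(*)$, these three sequences also fail to converge for some admissible initial guess. Thus (i-b) and (iii) fail. $\square$

**The failure does not depend on $B=C=0$.** Multiplying the example by a vector $\xi\neq0$ embeds it in any system with
$$\xi\in\ker A\cap\ker A^*\cap\ker B^*\cap\ker C.$$
The wave equation of [1, §6.1, Setting 2] has such a vector. Take zero momentum and the strain $(\partial_2\eta,-\partial_1\eta)$, with $0\ne\eta\in C_c^\infty((0,\frac12)^2)$. By Theorem C(3), (iii) fails there for some admissible guess, whatever the horizon, the partition and $\mu$.

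**The gaps in [1].** Claim (i-b) is inferred there from the convergence of $|e^n|$, which is a different norm. The proof of (iii) uses $\dot x^n=Ax^n+Bu^n$ and $x^n(0)=x_0$, which the iterates need not satisfy. What does follow from (ii) and (2) is uniform convergence of the state and adjoint *recomputed* on $[0,T]$ from the control $u^n$.

## 5. Proof of Theorem C

We complexify the spaces if they are real. Expanding (6) shows that
$$e'=Ve\quad\Longleftrightarrow\quad(M+N)(e'+e)=\mu E(e'-e).\tag{9}$$

**Lemma 3.** *Suppose $\zeta$ has modulus one and is not an eigenvalue of $V$. If $|V^n(V-\zeta)e|\to0$, then $|V^ne|\to0$.*

*Proof.* By the mean ergodic theorem, the Cesàro means of a Hilbert space contraction converge strongly to the projection onto its fixed space. Hence $m_j=\frac1j\sum_{l<j}(\bar\zeta V)^le\to0$. The vector $e-m_j$ is a polynomial in $V$ applied to $(V-\zeta)e$. So $\limsup_n|V^ne|\le|m_j|$ for every $j$. $\square$

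### Part 1

By (7), (8) and Lemma 2,
$$\|(V-I)e\|\asymp|(V-I)(V+I)e|\asymp|(V+I)e|\asymp\|e\|.$$
Thus $\|z^{n+1}-z^n\|\asymp\|e^n\|$.

If $\|e^n\|\to0$, then (8) and Lemma 3 with $\zeta=-1$ give $|e^n|\to0$. This in turn gives (iii), by (5).

Finally, assume (iii). Then the first two components of $e^n$ tend to zero in $H$. Let $v^n$ denote its last two components. The $X^K$-entries of the first two rows of (9) give $v^{n+1}+v^n\to0$. The last two rows then give $v^{n+1}-v^n\to0$. Hence $\|e^n\|\to0$. $\square$

### Part 2

By (ii), the function components of $e^n$ tend to zero in $L^2$. Start the variation of constants formula at $s\in(t_k-\delta,t_k)$ and average over $s$. For $e\in\mathcal D$ and small $\delta>0$ this gives
$$\|x(t_k^-)\|\le c\big(\delta^{-1/2}\|x\|_{L^2}+\delta^{1/2}|e|\big).$$
The analogous bound holds for $\lambda(t_{k-1}^+)$. As $|e^n|$ is bounded, the first two components of $e^n$ tend to zero in $H$. The last two rows of (9) now yield $\|e^{n+1}-Qe^n\|\to0$.

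Since $N^3=-N$, we have $\chi(Q)=0$ for the cubic $\chi$ with the unimodular roots $1$ and $(\mu\pm i)/(\mu\mp i)$. Hence $\|\chi(V)e^n\|\to0$. By (8),
$$|V^n(V+I)\chi(V)e^0|\to0.$$

The operator $V$ has no unimodular eigenvalue. Indeed, by (7) an eigenvector would satisfy $\Gamma e=0$, so $x=\lambda=0$. Its orbit would then tend to zero by part 1, which is impossible. Four applications of Lemma 3 give $|e^n|\to0$. $\square$

### Part 3

Only here do we use the discrete Arendt–Batty–Lyubich–Vũ theorem [7, Theorem 5.1], in the following form: *if a Hilbert space contraction has countable spectrum on the unit circle and no eigenvalue there, then its powers tend strongly to zero.*

**Reduction to $A=0$.** Apply $\mathcal T(-t)$ to each entry of $Z$ attached to the time $t$, where $p_k,q_k$ are attached to $t_k$. This unitary map commutes with $N$. It turns $J$ into the operator $J$ for $A=0$, and $\Gamma$ into
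$$\Gamma e=\big(C\mathcal T(\cdot)x,\ B^*\mathcal T(\cdot)\lambda\big).$$

Define $V_0$ by (6) with $J$ in place of $M$. Then $V_0=W\otimes I_X$, where $W$ is the corresponding operator for $X=\mathbb C$. The operator $W$ is unitary for the norm $\|(\mu-J)\cdot\|$. Moreover, $W+I$ is compact, by (8) and the compact embedding $H^1\subset L^2$ on each subinterval. So $W$ has an eigenvector, and $\sigma(V_0)\subset\sigma(W)$ is countable. We also have
$$(\mu-J)(V_0-\zeta)e=(\mu-M)(V-\zeta)e+(Q+\zeta)\Gamma^*\Gamma e.\tag{10}$$

**Necessity.** Let $\xi\ne0$ violate (4), and let $Ww=\zeta w$ with $w\ne0$. Then $e=w\otimes\xi$ satisfies $\Gamma e=0$, so $Ve=\zeta e$ by (10). Its orbit does not tend to zero in $Z$. In the real case, the same holds for its real or its imaginary part. By $(*)$ and part 1, (iii) fails for some admissible guess.

**Sufficiency.** Assume (4). A unimodular $\zeta\in\sigma(V)$ lies on the boundary of the spectrum, so there are $e_j$ with $|e_j|=1$ and $|(V-\zeta)e_j|\to0$. By (7), $\Gamma e_j\to0$. By (10), $\zeta\in\sigma(V_0)$. Thus the spectrum of $V$ on the unit circle is countable.

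It remains to exclude $Ve=\zeta e$ with $e\neq0$ and $\zeta$ unimodular. In that case $\Gamma e=0$ by (7), and $\zeta\ne\pm1$ by Lemma 2 and (8). Then (9) reads
$$(J+N)e=sEe,\qquad s=\mu\frac{\zeta-1}{\zeta+1}\in i\mathbb R\setminus\{0\}.$$
In particular, $\dot x=s\lambda$, $\dot\lambda=sx$ and $x(0)=s\lambda(0)$. At each interior node $t_k$, the one-sided values $x^\pm,\lambda^\pm$ satisfy
$$\begin{aligned}q_k-\lambda^-&=sx^-,&\qquad \lambda^+-q_k&=s(p_k+\mu^{-2}x^-),\\ x^+-p_k&=s\lambda^+,& p_k-x^-&=s(q_k+\mu^{-2}\lambda^+).\end{aligned}$$

The two right-hand equations can be solved for $(\lambda^+,p_k)$, and also for $(q_k,x^-)$. In both cases the determinant is $1-s^2/\mu^2>0$. Hence $(x^+,\lambda^+)$ is obtained from $(x^-,\lambda^-)$ by an invertible scalar matrix, and $(x^-,\lambda^-)$ also determines $p_k,q_k$.

It follows that $x=\alpha(t)\xi$ and $\lambda=\beta(t)\xi$ with $\xi=\lambda(0)\neq0$. On every subinterval, $(\alpha,\beta)$ is a nonzero scalar solution of $\dot\alpha=s\beta$, $\dot\beta=s\alpha$. Both $\alpha$ and $\beta$ therefore have only finitely many zeros. So $\Gamma e=0$ forces $C\mathcal T(t)\xi=0$ and $B^*\mathcal T(t)\xi=0$ on $[0,T]$, contradicting (4).

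The quoted theorem gives $|V^ne^0|\to0$ for every $e^0\in\mathcal D$, and (5) completes the proof. $\square$
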